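\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\kb}{\mathsf{k}}
\newcommand{\Hk}{\mathsf{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\pre}[1]{\widetilde{#1}}
\newcommand{\CH}{\widehat{\mathrm{CH}}{}^1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
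\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Heights of CM points and Maa\ss{} forms of weight one]
{Heights of CM points and harmonic weak Maa\ss{} forms of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehlen proved that a binary theta function of odd fundamental discriminant is the
shadow of a harmonic weak Maa\ss{} form whose coefficients are, up to one common
denominator, logarithms of algebraic integers with prime factorizations given by
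special cycles. We give a short proof of this theorem, valid for all fundamental
discriminants. It uses no regularized theta lifts, no Borcherds products and no
fibers of bad reduction. We multiply the generating series of the cycles by theta
functions with characteristics, recognize the products as series of heights of
Hecke translates of a CM point, and divide again.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mock modular forms of weight one whose shadows are binary theta functions have
logarithms of algebraic numbers as coefficients. This was found by Duke and Li
\cite{DL}, Ehlen \cite{Eh17} and, in terms of regularized inner products,
Viazovska \cite{Vi}. The main theorem of \cite{Eh17} identifies the divisors of
these numbers with the special cycles of Kudla, Rapoport and Yang \cite{KRY}, and
thereby settles the factorization conjectured by Duke and Li. Its proof expresses
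the coefficients through CM values of Borcherds products. In this article we deduce
the theorem from the modularity of the generating series of Hecke operators in
weight two.

\subsection{Setup and notation}
Let $D<0$ be a fundamental discriminant and $\kb=\Q(\sqrt D)\subset\C$. Write
$\calO$ for the ring of integers, $\partial=(\sqrt D)$ for the different, $w_\kb$
for the number of roots of unity, $\Cl_\kb$ for the class group, $h_\kb$ for its
order and $\Hk\subset\C$ for the Hilbert class field. We represent ideal classes by
finite ideles $h$, and $\sigma(h)\in\Gal(\Hk/\kb)$ is the Artin symbol of the ideal
$(h)$.

Fix a fractional ideal $\fraka$ and let $P$ be the lattice $\fraka$ with the
quadratic form $Q(x)=|x|^2/\N(\fraka)$. Its dual is $P'=\partial^{-1}\fraka$. The
Weil representation $\rho_P$ of $\SL_2(\Z)$ acts on $\C[P'/P]$. This space has the
standard basis $(\phi_\mu)$ and the bilinear pairing
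$\langle\phi_\mu,\phi_{\mu'}\rangle=\delta_{\mu,\mu'}$, for which the dual of
$\rho_P$ is the representation $\rho_{P^-}$ of $P^-=(P,-Q)$. For $\tau\in\uhp$ put
$v=\Im\tau$ and $q=e(\tau)=e^{2\pi i\tau}$. Ideles act on lattices in $\kb$ and on
their cosets through $h.x=h\bar h^{-1}x$. The theta function
\[
 \Theta_P(\tau,h)=\sum_{\mu\in P'/P}\ \sum_{x\in h.(\mu+\fraka)}q^{Q(x)}\phi_\mu
\]
depends only on the class of $h$ and lies in the space $M_{1,P}$ of holomorphic
modular forms of weight one for $\rho_P$. By the Siegel--Weil formula
\cite[Theorem 2.1]{BY}, its average over $\Cl_\kb$ is the Eisenstein series $E_P$.
Let $m_0\ge0$ be minimal such that a cusp form in $M_{1,P}$ is determined by its
coefficients of index at most $m_0$.

We write $\calH_{1,P^-}$ for the space of harmonic weak Maa\ss{} forms of weight one
for $\rho_{P^-}$ with at most linear exponential growth \cite{BF}. The operator
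$\xi f=2iv\,\overline{\partial f/\partial\bar\tau}$ on this space has as its kernel
the space $M^!_{1,P^-}$ of weakly holomorphic forms. Each $f$ is the sum of a
holomorphic part $f^+$ and a non-holomorphic part $f^-$. The terms of $f^+$ of
negative index form its principal part.

\subsection{Harmonic weak Maa\ss{} forms and special cycles}
Let $E$ be the elliptic curve over $\overline\Q\subset\C$ with $E(\C)=\C/\calO$. For
a prime $\frakP$ of $\Hk$ above $p$, let $E_\frakP$ over $\overline{\mathbb F}_p$ be
its good reduction at a place above $\frakP$, and put
$R_\frakP=\End(E_\frakP)\supset\calO$. An element $x\in R_\frakP\otimes\Q$ is
\emph{special} if $x\alpha=\bar\alpha x$ for all $\alpha\in\kb$. For such $x$ we put
$Q(x)=|\deg x|/\N(\fraka)$, and for $\mu\in P'/P$ we let
\begin{equation}\label{eq:L}
 L_\frakP(\fraka,\mu)=\{x\text{ special}\mid x+\mu\in R_\frakP\fraka\}.
\end{equation}
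If $p$ splits in $\kb$, then $R_\frakP=\calO$ and only $0$ is special. Otherwise
$R_\frakP$ is a maximal order in the quaternion algebra ramified at $p$ and
$\infty$. For $m>0$, the \emph{special cycle} $\calZ(m,\fraka,\mu)$ has multiplicity
zero above split primes, and at the other primes it has multiplicity
\[
 \calZ(m,\fraka,\mu)_\frakP=\frac{\nu_p(m)}{w_\kb}\,
 \#\{x\in L_\frakP(\fraka,\mu)\mid Q(x)=m\}.
\]
Here $\nu_p(m)=\frac12(\ord_p(m)+1)$ for inert $p$ and $\nu_p(m)=\ord_p(mD)$ for
ramified $p$.

\begin{theorem}\label{thm:main}
There are an integer $r>0$, depending only on $D$, and forms
$\pre\Theta_P(\tau,h)\in\calH_{1,P^-}$ for $h\in\Cl_\kb$, with holomorphic parts
\[
 \pre\Theta_P^+(\tau,h)=\sum_{\mu\in P'/P}\ \sum_{m\in\Z-Q(\mu)}
 c^+_P(h,m,\mu)\,q^m\phi_\mu,
\]
such that the following statements hold.
\begin{enumerate}
\item We have $\xi\pre\Theta_P(\tau,h)=\Theta_P(\tau,h)$. The average
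$\pre E_P=h_\kb^{-1}\sum_h\pre\Theta_P(\cdot,h)$ satisfies $\xi\pre E_P=E_P$ and has
no principal part.
\item For $m\ne0$ there are nonzero integers
$\alpha(h,m,\mu)=\alpha(1,m,\mu)^{\sigma(h)}\in\calO_\Hk$ with
\[
 c_P^+(h,m,\mu)=-\frac2r\log|\alpha(h,m,\mu)|.
\]
\item For $m>0$ and every prime $\frakP$ of $\Hk$,
\[
 \ord_\frakP\alpha(h,m,\mu)=r\,w_\kb\,\calZ(m,h.\fraka,h.\mu)_\frakP.
\]
\item For $m<0$ the number $\alpha(h,m,\mu)$ is a unit, and $c_P^+(h,m,\mu)=0$ for
$m<-m_0$.
\end{enumerate}
\end{theorem}

For odd $D$ this is \cite[Theorem 4.21]{Eh17}. The bound $p_{d^+}$ that appears
there in place of $m_0$ satisfies $p_{d^+}\geq m_0$.

The proof runs as follows. Start with arbitrary preimages having real coefficients.
The cycles $w_\kb\calZ(m,\fraka,\mu)$ at the finite places and the numbers
$\frac12c^+_P(h,m,\mu)$ at the infinite places define a $q$-series $\widehat\Phi$
with coefficients in the Arakelov class group of $\Hk$. The theorem says that the
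preimages can be corrected so that $r\widehat\Phi$ is constant, and this is possible
once $\widehat\Phi$ is known to be modular. Let $\Theta^\lambda$ be the theta
function of $P$ with characteristic $\lambda$. For suitable $\lambda,\lambda'$ whose
order $n$ is a power of an auxiliary prime $\ell$, we prove an identity of the shape
\begin{equation}\label{eq:intro}
 \langle\widehat\Phi,\Theta^\lambda-\Theta^{\lambda'}\rangle
 \ \doteq\ \sum_m\hgt(T_m c)\,q^m+(\text{a weakly holomorphic form of weight two}).
\end{equation}
Here $c$ is a divisor of degree zero on the modular curve $X(n)$, the $T_m$ are Hecke
operators, $\hgt$ is a homomorphism on the Jacobian, and $\doteq$ ignores a constant
factor and the primes above $\ell$. The right-hand side is modular. The vectors
$\Theta^\lambda-\Theta^{\lambda'}$ can be arranged into a matrix of the form
$1+O(q^{\delta})$ with $\delta>0$, up to powers of $q$. Inverting it introduces no
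denominators, which explains why a single $r$ works for all $m$. Three choices of
$\ell$ recover what was ignored.

We comment on the relation to earlier work. The proof in \cite{Eh17} uses a seesaw
identity for regularized theta lifts, as does \cite{Vi}, with inputs built from weak
Jacobi forms. It needs the divisors of Borcherds products on integral models of
$X_0(N)$ with $D\mid N$, including the bad fibers, and their pullbacks to the CM
stack; these come from the companion paper \cite{Eh15}. A separate argument, using
the Mordell--Weil theorem and the denominators of Weyl vectors \cite{BS}, makes $r$
uniform. None of this is needed here, and we use no result of \cite{Eh15,Eh17}. Both
proofs rely on the existence of $\xi$-preimages and on Gross's theorem on canonical
liftings. The appendix of \cite{BEY} extends the results of \cite{DL,Eh17} to more
general binary lattices.

The individual tools below are known. The computation of local heights, including the
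use of a tangent vector, follows Gross and Zagier \cite{GZ}. Their Green functions
were first applied to forms of weight one by Duke and Li \cite{DL}, through the
Rankin--Selberg method. Heights with values in class groups appear in \cite{MT}. At
the infinite places we use Kudla's Green function \cite{Ku}, and Proposition
\ref{prop:infinite} is a simple relative of \cite[Theorem 1.3]{ES}. Division by theta
functions is the embedding trick of Yuan, Zhang and Zhang \cite{YZZ09}. Cosets without
isotropic vectors are used to remove degenerate terms in \cite{YZZ13}, and primes
dividing the level are discarded in \cite{BBK}. What we add is the choice of the
characteristics and of the primes $\ell$, which makes these tools suffice for the
exact factorization at every prime.

\section{Preliminaries}

\subsection{Modular forms and harmonic weak Maa\ss{} forms}
For an abelian group $A$, let $M^!_2(N,A)$ be the group of formal $q$-series that are
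finite sums $\sum a_iF_i$, where $a_i\in A$ and the $F_i$ are weakly holomorphic forms
of weight two for $\Gamma(N)$ with integral coefficients. The cusp forms of any weight
$\geq2$ for $\Gamma(N)$ have a basis with integral coefficients
\cite[Theorem 3.52]{Sh}. Multiplying by a power of the discriminant function, we see
that $M^!_2(N,\R)$ contains all weakly holomorphic forms of weight two for $\Gamma(N)$
with real coefficients.

We need two facts in weight one. First, every element of $M_{1,P}$ has a preimage
under $\xi$ in $\calH_{1,P^-}$ \cite[Theorem 3.7]{BF}. Second, consider a finite sum
$\sum_{m\le0}\sum_\mu a(m,\mu)q^m\phi_\mu$ with $m\in\Z-Q(\mu)$ and
$a(m,\mu)=a(m,-\mu)$. It is the part of index $\le0$ of an element of $M^!_{1,P^-}$ if
and only if $\sum a(-m,\mu)b(m,\mu)=0$ for all $\sum b(m,\mu)q^m\phi_\mu\in M_{1,P}$
\cite[Theorem 3.1]{Bo99}.

Since $\xi(\log v)=1$ and $\xi(\Gamma(0,4\pi mv)q^{-m})=-q^m$, every preimage of
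$\Theta_P(\tau,h)$ has the non-holomorphic part
\begin{equation}\label{eq:nonhol}
 \pre\Theta^-_P(\tau,h)=\log(v)\,\phi_0-\sum_\mu\ \sum_{0\ne x\in h.(\mu+\fraka)}
 \Gamma(0,4\pi Q(x)v)\,q^{-Q(x)}\phi_\mu .
\end{equation}

\begin{lemma}\label{lem:start}
Each $\Theta_P(\tau,h)$ has a preimage whose coefficients $c_P^+(h,m,\mu)$ are real
and vanish for $m<-m_0$.
\end{lemma}

\begin{proof}
An element of $M_{1,P}$ is determined by its coefficients of index $0\le m\le m_0$.
So the functional on $M_{1,P}$ defined by the principal part of a preimage is also
defined by a finite sum supported in $-m_0\le m\le0$. By the second fact, subtracting
a weakly holomorphic form gives a preimage $f$ without holomorphic terms of index
less than $-m_0$. The map $f(\tau)\mapsto\overline{f(-\bar\tau)}$ preserves
$\calH_{1,P^-}$, because the two standard generators of $\SL_2(\Z)$ act by symmetric
unitary matrices. It conjugates the coefficients and fixes \eqref{eq:nonhol}. Now take
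$\frac12(f(\tau)+\overline{f(-\bar\tau)})$.
\end{proof}

\subsection{Theta functions with characteristics}
For $\lambda\in\C$ put
\[
 \Theta^\lambda(\tau)=\sum_{\mu\in P'/P}\ \sum_{x\in\lambda+\mu+\fraka}q^{Q(x)}\phi_\mu .
\]
If $\lambda\in n^{-1}\fraka$ with $(n,D)=1$, then $\Theta^\lambda$ is a modular form
of weight one for the restriction of $\rho_P$ to $\Gamma(n^2)$. Indeed, its components
are sums of components of the theta function of $nP$. The discriminant group of $nP$
is the orthogonal sum of $nP'/nP\cong P'/P$ and $n^{-1}P/nP$. The second summand has
level $n^2$ and signature $0$ modulo $8$, so its Weil representation is trivial on
$\Gamma(n^2)$.

\begin{definition}
Let $\ell$ be an odd prime that is inert in $\kb$. A pair $(\lambda,\lambda')$ of
elements of $\fraka[1/\ell]\smallsetminus\fraka$ is \emph{$\ell$-admissible} if
$Q(\lambda)=Q(\lambda')$. We then write
$\Theta^{\lambda,\lambda'}=\Theta^\lambda-\Theta^{\lambda'}$.
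\end{definition}

As $\ell$ is inert, an element $\lambda\in\fraka[1/\ell]$ has order $n$ modulo $\fraka$
exactly when $Q(\lambda)$ has denominator $n^2$. So the members of an admissible pair
have the same order $n\geq3$, which we call the \emph{order} of the pair.

\begin{lemma}\label{lem:theta}
Fix an odd inert prime $\ell$.
\begin{enumerate}
\item There are $|D|$ admissible pairs such that the matrix with rows
$\Theta^{\lambda,\lambda'}$ is invertible over $\Z(\!(q^{1/N})\!)$ for some $N$.
\item For each $\tau_0\in\uhp$, the vectors $\Theta^{\lambda,\lambda'}(\tau_0)$, taken
over all admissible pairs, span $\C[P'/P]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $0\neq\beta\in\calO$ and $\lambda\in\bar\beta\fraka[1/\ell]\smallsetminus\fraka$,
then $(\lambda,\lambda\beta/\bar\beta)$ is admissible. Hence the admissible pairs are
dense in $\{(z,z')\in\C^2\mid |z|=|z'|\}$.

(i) Given $\mu$, choose $z\neq0$ in $-\mu+\fraka$ and $z'\notin P'$ with $|z'|=|z|$.
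For an admissible pair close to $(z,z')$, the vector $\lambda-z\in\lambda+\mu+\fraka$
is strictly shorter than the other vectors of $\lambda+P'$ and than all vectors of
$\lambda'+P'$. Thus $q^{-Q(\lambda-z)}\Theta^{\lambda,\lambda'}$ is $\phi_\mu$ plus
terms of positive order with integral coefficients. Take one such pair for each $\mu$.

(ii) Suppose that $c=\sum c_\mu\phi_\mu$ pairs to zero with all these vectors. The
function $\varphi(z)=\langle c,\Theta^z(\tau_0)\rangle$ on $\C$ is continuous and
$P$-periodic, and by density it depends only on $|z|$. So every rotation of a period
is a period, and $\varphi$ is constant. The Fourier transform of a Gaussian has no
zeros, so the Fourier coefficient of $\varphi$ at $x\in P'$ is a nonzero multiple of
$\sum_\mu c_\mu e((\mu,x))$, where $(\cdot,\cdot)$ is the bilinear form of $Q$. These
sums vanish for all $x\neq0$, hence for all classes in $P'/P$. Therefore $c=0$.
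\end{proof}

\subsection{Arakelov divisors}
Let $K\supset\Hk$ be a number field. We identify its infinite places with the
embeddings $\sigma\colon K\to\C$ that are the identity on $\kb$, and put
$\ord_\sigma(\alpha)=-\log|\alpha^\sigma|$. In particular the infinite places of $\Hk$
are the $\sigma(h)$. An \emph{Arakelov divisor} is a finitely supported family
$(a_\wp)$, indexed by all places $\wp$, with $a_\wp\in\Z$ at finite and $a_\wp\in\R$ at
infinite places. The group $\CH(K)$ is the quotient by the principal divisors
$(\ord_\wp\alpha)_\wp$. The norm from $K$ to $\Hk$ induces a map $\CH(K)\to\CH(\Hk)$,
and the norm of the pullback of a class is $[K:\Hk]$ times that class. In each of these
groups, $B_\ell$ denotes the subgroup generated by the primes above $\ell$.

\begin{lemma}\label{lem:primes}
There are three odd inert primes $\ell_1,\ell_2,\ell_3$ such that the primes of $\Hk$
above them are linearly independent in $\CH(\Hk)$.
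\end{lemma}

\begin{proof}
By Chebotarev's theorem we can choose three odd unramified primes whose Frobenius class
in $\Gal(\Hk/\Q)$ is that of complex conjugation. They are inert in $\kb$. A relation
among the primes above them is the divisor of some $\alpha\in\Hk^\times$ all of whose
conjugates have absolute value one. Then $\alpha\alpha^c=1$ for every $c$ in the class
of complex conjugation. Each of our primes $\frakP$ is fixed by such a $c$, so
$2\ord_\frakP\alpha=0$.
\end{proof}

\subsection{Special endomorphisms}
For an infinite place $\sigma$ of $\Hk$, let $R_\sigma\cong M_2(\Z)$ be the
endomorphism ring of the real Lie group $E^\sigma(\C)$, with the determinant as degree.
We define special elements, $Q$ and $L_\sigma(\fraka,\mu)$ as in \eqref{eq:L}. At any
place $\wp$ of $\Hk$, an element $f\in R_\wp\otimes\Q$ is uniquely a sum $f_++f_-$ with
$f_+\in\kb$ and $f_-$ special.

Let $E_1=\fraka^{-1}\otimes_\calO E$ be given by Serre's tensor construction
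\cite[Section 7]{Co}, so that $E_1(\C)=\C/\fraka^{-1}$. The homomorphisms $E_1\to E$ are
the elements of $\fraka$. The homomorphisms between the reductions at $\wp$, or between
the real Lie groups if $\wp$ is infinite, are the elements $f$ of $R_\wp\fraka$. As such
a homomorphism, $f$ has degree $Q(f_+)+Q(f_-)$ if $\wp$ is finite and $Q(f_+)-Q(f_-)$ if
$\wp$ is infinite.

For $\sigma\in\Gal(\Hk/\kb)$ let $\wp\circ\sigma$ be the place with
$\ord_{\wp\circ\sigma}(\alpha)=\ord_\wp(\alpha^\sigma)$.

\begin{lemma}\label{lem:special}
Let $\wp$ be a place of $\Hk$.
\begin{enumerate}
\item For $\lambda\in\kb$, the map $f\mapsto(f_+,f_-)$ is a bijection
\[
 \lambda+R_\wp\fraka\longrightarrow
 \coprod_{\mu\in P'/P}(\lambda+\mu+\fraka)\times L_\wp(\fraka,\mu).
\]
\item There is a bijection
$L_{\wp\circ\sigma(h)}(\fraka,\mu)\cong L_\wp(h.\fraka,h.\mu)$ preserving $Q$.
\item At the infinite place $\sigma(h)$ there is a bijection
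$L_{\sigma(h)}(\fraka,\mu)\cong h.(\mu+\fraka)$ preserving $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\omega=(D+\sqrt D)/2$. For $f\in R_\wp$, the elements
$f\omega-\bar\omega f=f_+\sqrt D$ and $f\omega-\omega f=f_-\sqrt D$ lie in $R_\wp$.
Since $R_\wp\cap\kb=\calO$, every $f\in R_\wp\fraka$ has $f_+\in P'$, and (i) follows.
The second identity shows that $L_\wp(\fraka,\mu)$ lies in the lattice of special
endomorphisms times $\partial^{-1}\fraka$. This condition is imposed in the definition
of the cycles in \cite{Eh17}, which therefore agrees with ours.

(ii) The theory of complex multiplication gives
$E^{\sigma(h)}\cong(h)^{-1}\otimes_\calO E$ \cite[Theorem II.4.3]{Si}. Hence
$R_{\wp\circ\sigma(h)}$ is the order $h^{-1}R_\wp h$, where products with ideles are
taken prime by prime. For special $x$ we have $h(x+\mu)\bar h^{-1}=x+h.\mu$. So
$x+\mu\in h^{-1}R_\wp h\fraka$ if and only if $x+h.\mu\in R_\wp(h.\fraka)$.

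(iii) By (ii) we may assume $h=1$. The special elements are the maps
$z\mapsto\overline{xz}$ with $x\in\kb$. For $\mu\in P'$ the map
$z\mapsto\mu z+\overline{\mu z}$ sends $\fraka^{-1}$ into $\Z$. So
$z\mapsto\mu z+\overline{xz}$ sends $\fraka^{-1}$ into $\calO$ if and only if
$x-\mu\in\fraka$.
\end{proof}

Suppose that $E$ has a model with good reduction everywhere over $K\supset\Hk$. Let
$\wp$ be a prime of $K$ above $\frakP$, with ramification index $e_\wp$ over $\frakP$.
Let $W$ be the ring of integers in the completed maximal unramified extension of
$K_\wp$. The following is a restatement of Gross's theorem.

\begin{lemma}\label{lem:gross}
An element $f\in R_\frakP\fraka$ with $f_-\ne0$ lifts to a homomorphism $E_1\to E$ over
$W/\wp^i$ if and only if $i\le e_\wp\,\nu_p(Q(f_-))$.
\end{lemma}

\begin{proof}
The prime $p$ is non-split. Put $\calO_p=\calO\otimes\Z_p$ and
$R_p=R_\frakP\otimes\Z_p$, and let $\varpi$ be a uniformizer of $\calO_p$. By the
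Serre--Tate theorem the question depends only on the $p$-divisible groups. Dividing by
a generator of $\fraka$ at $p$, we may thus assume $\fraka=\calO$ and $f\in R_p$. Over
$W$, the curve $E$ is the base change of the canonical lifting of $E_\frakP$ to the
completed maximal unramified extension of $\calO_p$. By \cite[Proposition 3.3]{Gr}, $f$
lifts to the canonical lifting modulo $\varpi^i$ if and only if
$f\in\calO_p+\varpi^{i-1}R_p$.

Write $R_p=\calO_p\oplus\calO_p\delta$ and $f=\alpha+\beta\delta$. Then the closed
subscheme to which $f$ lifts is defined by $\varpi\beta$. Since $R_p$ has reduced
discriminant $p$, we have $\ord_p(DQ(\delta_-))=1$. Hence
$\ord_p(DQ(f_-))=\ord_p(\beta\bar\beta)+1$, which says
$\nu_p(Q(f_-))=\ord_\varpi(\varpi\beta)$ for both inert and ramified $p$. Finally
$\ord_\wp\varpi=e_\wp$, because $\Hk/\kb$ is unramified.
\end{proof}

In particular $w_\kb\calZ(m,\fraka,\mu)$ is an effective divisor with integral
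multiplicities. It is supported above the primes $p$ with $\ord_p(mD)>0$.

\section{Heights of CM points}\label{sec:heights}

Fix preimages $\pre\Theta_P(\tau,h)$ as in Lemma \ref{lem:start}. Let
$\widehat\calZ(m,\mu)$ be the Arakelov divisor of $\Hk$ with components
\begin{equation}\label{eq:Zhat}
 \widehat\calZ(m,\mu)_\frakP=w_\kb\calZ(m,\fraka,\mu)_\frakP,\qquad
 \widehat\calZ(m,\mu)_{\sigma(h)}=\tfrac12c_P^+(h,m,\mu),
\end{equation}
where the finite part is zero for $m\le0$. We consider the series
\[
 \widehat\Phi=\kappa\,\phi_0+\sum_{m,\mu}\widehat\calZ(m,\mu)\,q^m\phi_\mu
\]
with coefficients in $\CH(\Hk)$. The class $\kappa$ will be specified in Section
\ref{sec:global}.

\begin{theorem}\label{thm:weight2}
There is a class $\kappa$ with the following property. For every odd inert prime $\ell$
and every $\ell$-admissible pair $(\lambda,\lambda')$ of order $n$, a positive multiple
of $\langle\widehat\Phi,\Theta^{\lambda,\lambda'}\rangle$, reduced modulo $B_\ell$, lies
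in $M^!_2(n^2,\CH(\Hk)/B_\ell)$.
\end{theorem}

\subsection{Embedding into a modular curve}
Once and for all, fix a number field $K_0\supset\Hk$ such that $E$ extends to an elliptic
curve over $\calO_{K_0}$ and the invertible module $H^1(E,T_E)$ of its first order
deformations is free. Let $\eta$ be a generator.

Now let $(\lambda,\lambda')$ be $\ell$-admissible of order $n$. Choose a level structure
$\psi\colon(\Z/n\Z)^2\cong E_1[n]$ over a finite extension $K$ of $K_0$. The isogenies
$n\lambda,n\lambda'\colon E_1\to E$ have the same degree $d=n^2Q(\lambda)$, which is prime
to $\ell$. We obtain three points
\[
 z_1=(E_1,\psi),\qquad z_\lambda=(E,n\lambda\circ\psi),\qquad
 z_{\lambda'}=(E,n\lambda'\circ\psi)
\]
on the compactified modular curve of full level $n$ over $K$. Its components are indexed
by the value of the Weil pairing, so $z_\lambda$ and $z_{\lambda'}$ lie on the same
component $X$. This curve has a smooth proper model $\calX$ over $\calO_K[1/\ell]$ with
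geometrically connected fibers, which is a fine moduli space away from the cusps
\cite[Corollaries 4.7.2 and 10.9.2]{KM}.

The group $G=\SL_2(\Z/n\Z)$ acts on every component, and $z_{\lambda'}\in Gz_\lambda$.
Put
\[
 \varepsilon=\sum_{\gamma\in G}(1-\gamma)\in\Z[G],\qquad I=Q(\lambda)+n^{-1}\Z .
\]
For $m\in I$, the number $n^2m$ is an integer congruent to $d$ modulo $n$. In particular
$0\notin I$. For positive $m\in I$ let $T_m$ be the correspondence that sends a curve with
level structure to the sum of its quotients by all subgroups of order $n^2m$, with the
induced level structures. For $m<0$ let $T_m=0$. Then $T_m$ commutes with $G$ and maps
the component $X_1$ of $z_1$ to $X$.

\begin{lemma}\label{lem:hecke}
The series $\sum_{m\in I}(\varepsilon T_mz_1)\,q^m$ lies in $M^!_2(n^2,\Pic^0(X))$.
\end{lemma}

\begin{proof}
The divisor $\varepsilon z_1$ has degree zero. The $T_m$ generate a free abelian group
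$\mathbb T$ of finite rank of homomorphisms between the Jacobians of $X_1$ and $X$. So it
suffices to show that $F=\sum\chi(T_m)q^m$ is a modular form of weight two for
$\Gamma(n^2)$, for every homomorphism $\chi\colon\mathbb T\to\Z$.

Uniformize both components by $\Gamma(n)\backslash\uhp$. Then $T_m$ is given by the
integral matrices of determinant $n^2m$ in a residue class modulo $n$ that does not depend
on $m$. Changing one uniformization by an element of $G$, we may assume that this class is
$\diag(1,d)$. So $T_m$ acts on $S=S_2(\Gamma(n))$ as the classical Hecke operator
$T'(n^2m)$. The operators $T'(j)$, $j\geq1$, commute and satisfy $a_1(g|T'(j))=a_j(g)$ for
$g=\sum a_j(g)q^{j/n}\in S$ \cite[Sections 3.3--3.5]{Sh}. It follows that every linear
functional on the $\C$-algebra they generate has the form $T\mapsto a_1(g|T)$.

As $\mathbb T\otimes\R$ acts faithfully on $S$, the map $\chi$ is the real part of such a
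functional. Therefore $F(n\tau)=\sum_{j\equiv d\ (n)}\Re(a_j(g))\,q^{j/n}$ for some
$g\in S$. This series lies in $S$, since $S$ is stable under $g(\tau)\mapsto g(\tau+1)$ and
$g(\tau)\mapsto\overline{g(-\bar\tau)}$. Hence $F\in S_2(\Gamma(n^2))$.
\end{proof}

\subsection{Local heights}
Let $\wp\nmid\ell$ be a place of $K$ and let $c$ be a divisor on $X$. If $\wp$ is finite and
$z\in\calX(W)$ is not in the support of $c$, let $g_{c,\wp}(z)$ be the intersection
multiplicity of $z$ with the closure of $c$. If $\wp$ is infinite and $\deg c=0$, let
$g_{c,\wp}$ be a real harmonic function on the complement of $c$ in $X(\C)$ with
singularity $-a\log|t|$ at a point of multiplicity $a$ and local parameter $t$. It is
unique up to a constant. In both cases, if $c$ is the divisor of a function $\varphi$, then
$g_{c,\wp}-\ord_\wp\varphi$ is constant. At finite places this holds because the fiber of
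$\calX$ is irreducible.

We want to evaluate these functions at $z_\lambda-z_{\lambda'}$, where they may be
singular. The deformation $\eta$ defines a tangent vector at each point $z\in Gz_\lambda$,
and $G$ permutes these vectors. Choose a local parameter $t\in K(X)$ at $z$ with
$dt(\eta)=1$. If $g-a\ord_\wp t$ extends continuously to $z$ for some $a$, let $g[z]$ be its
value there. Put
\[
 [g]=g[z_\lambda]-g[z_{\lambda'}].
\]
This vanishes for $G$-invariant $g$, so that
\begin{equation}\label{eq:eps}
 [\varepsilon g]=|G|\,[g].
\end{equation}

For $\varphi\in K(X)^\times$ we have $[\ord_\wp\varphi]=\ord_\wp\alpha$, where
$\alpha\in K^\times$ is the quotient of the leading coefficients of $\varphi$ at
$z_\lambda$ and $z_{\lambda'}$. Moreover, every divisor is linearly equivalent to one that
avoids these two points. Hence $c\mapsto([g_{c,\wp}])_{\wp\nmid\ell}$ defines a homomorphism
\[
 \hgt\colon\Pic^0(X)\longrightarrow\CH(K)/B_\ell .
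\]
We compute it on $\varepsilon T_mz_1$. The improper intersections will contribute the series
\[
 \Sigma_\wp=\sum_{x\in\lambda+\fraka}\ord_\wp(\bar x)\,q^{Q(x)}
 -\sum_{x\in\lambda'+\fraka}\ord_\wp(\bar x)\,q^{Q(x)} .
\]

\begin{proposition}\label{prop:finite}
Let $\wp\nmid\ell$ be a finite place of $K$ above $\frakP$, and put
$\kappa_\frakP=-\ord_\frakP\bar\fraka$. Then
\[
 \sum_{m\in I}[g_{\varepsilon T_mz_1,\wp}]\,q^m
 =|G|\,e_\wp\Big\langle\kappa_\frakP\phi_0+\sum_{m,\mu}\widehat\calZ(m,\mu)_\frakP\,q^m\phi_\mu,\
 \Theta^{\lambda,\lambda'}\Big\rangle+|G|\,\Sigma_\wp .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:eps} it suffices to compute $g_{T_mz_1,\wp}[z_\lambda]$ for $m>0$, the point
$z_{\lambda'}$ being treated in the same way. The completed local ring of $\calX_W$ at the
reduction of $z_\lambda$ is the universal deformation ring $W[\![s]\!]$ of $E_\frakP$.
Choose $s$ with $s(z_\lambda)=0$ and $ds(\eta)=1$. We may then use $s$ in place of $t$.

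The scheme $\calT$ of finite flat subgroups of order $n^2m$ of $E_1$ is finite and flat over
$W$ \cite[Proposition 6.5.1 and Theorem 6.8.1]{KM}. Passing to the quotient maps it to
$\calX_W$, and its generic fiber pushes forward to $T_mz_1$. Level structures are rigid, so
the connected components of $\calT$ above the reduction of $z_\lambda$ correspond to the
isogenies of degree $n^2m$ between the reductions of $E_1$ and $E$ that agree with
$n\lambda$ on the $n$-torsion. These are the maps $nf$ with
\[
 f\in\lambda+R_\frakP\fraka,\qquad Q(f_+)+Q(f_-)=m .
\]
To deform the kernel of $nf$ inside $E_1$ is the same as to give a deformation of $E_\frakP$
to which $nf$ lifts. So the component indexed by $f$ is the closed subscheme of
$\operatorname{Spec}W[\![s]\!]$ to which $nf$ lifts. Being finite and flat, it is defined by
one monic polynomial $\Psi_f$. Near $z_\lambda$ we obtain
\[
 g_{T_mz_1,\wp}=\sum_f\ord_\wp\Psi_f(s).
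\]

If $f_-\neq0$, then $\ord_\wp\Psi_f(0)=e_\wp\nu_p(Q(f_-))$ by Lemma \ref{lem:gross}, as
$p\nmid n$. By Lemma \ref{lem:special}(i), these $f$ give the terms involving
$\widehat\calZ(m,\mu)_\frakP$.

If $f_-=0$, then $f=x\in\lambda+\fraka$ and $\Psi_x(0)=0$. For an ideal $J\subset W$, the
obstruction to lifting $nx$ to $W[s]/(s^2,Js)$ is the class
$(nx)^*\eta\in H^1(E_1,(nx)^*T_E)$ modulo $J$. As $T_E$ is trivial, $\Psi_x'(0)$ is therefore
a unit times the determinant of
\[
 (nx)^*\colon H^1(E,\calO_E)\longrightarrow H^1(E_1,\calO_{E_1}).
\]
An element of $\fraka$ that generates $\fraka$ at $p$ has degree prime to $p$, so it induces
an isomorphism of these modules. Moreover, $\calO$ acts on $H^1(E,\calO_E)$ through complex
conjugation. So $x$ contributes $\ord_\wp\Psi_x'(0)=\ord_\wp\bar x-\ord_\wp\bar\fraka$, and
these $x$ give the remaining terms.
\end{proof}

\begin{proposition}\label{prop:infinite}
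Let $\sigma$ be an infinite place of $K$ above $\sigma(h)$. There are a real number
$\kappa_\sigma$, which depends on $\sigma|_{K_0}$ but not on $\ell,\lambda,\lambda'$, and a form
$F_\sigma\in M^!_2(n^2,\R)$ such that
\[
 \sum_{m\in I}[g_{\varepsilon T_mz_1,\sigma}]\,q^m
 =|G|\,\big\langle\kappa_\sigma\phi_0+\tfrac12\pre\Theta^+_P(\tau,h),\Theta^{\lambda,\lambda'}\big\rangle
 +|G|\,\Sigma_\sigma-F_\sigma .
\]
\end{proposition}

\begin{proof}
We work over $\C$ by means of $\sigma$. For a non-cuspidal point $z=(E',\psi')$ of $X$, let
$C(z)$ be the set of $f$ such that $nf$ is a homomorphism of real Lie groups
$E_1(\C)\to E'(\C)$ taking $\psi$ to $\psi'$. Let $Q_+$ and $-Q_-$ be the determinants of the
linear and the antilinear part of $f$, with respect to oriented bases of the period lattices.
Then $\deg f=Q_+-Q_-$, and the Weil pairing shows that $\deg f\in I$.

\emph{Step 1: coordinates.} Write $E_1(\C)=\C/\Lambda$ with $\Lambda$ of covolume one, and
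$E'(\C)=\C/(\Z z+\Z)$ with $z\in\uhp$ and $y=\Im z$. Then $f$ has the form
$w\mapsto\Im(\bar aw)z+\Im(\bar bw)$, where $(a,b)$ runs through a coset of $\Lambda^2$ in
$n^{-1}\Lambda^2$ determined by $\psi'$. We have
\[
 Q_+=\frac{|a\bar z+b|^2}{4y},\qquad Q_-=\frac{|az+b|^2}{4y},\qquad \deg f=\Im(a\bar b).
\]
As $0\notin I$, we always have $a\ne0$. We may take $y\geq\sqrt3/2$, and only finitely many
cosets occur. Since $Q_++Q_-=|a\Re z+b|^2/(2y)+|a|^2y/2$, summing first over $b$ and then
over $a\neq0$ gives
\begin{equation}\label{eq:bound}
 \sum_{f\in C(z)}e^{-v(Q_++Q_-)}\ll\Big(1+\frac yv\Big)\frac1{vy}\ll v^{-1}+v^{-2},
\end{equation}
uniformly in $z$ and $v>0$.

\emph{Step 2: Green's formula.} For $m\in I$ consider Kudla's function
\[
 \Xi_m(v,z)=\frac12\sum_{f\in C(z),\ \deg f=m}\Gamma(0,4\pi vQ_-).
\]
The function $\Gamma(0,s)+\log s$ is entire, and $Q_-=0$ exactly when $nf$ is an isogeny.
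Hence $u_m=\varepsilon\Xi_m-g_{\varepsilon T_mz_1,\sigma}$ extends smoothly to the complement
$Y$ of the cusps. For the hyperbolic metric, differentiation gives $|\nabla Q_-|^2=Q_+Q_-$ and
$\Delta Q_-=Q_++Q_-$, and therefore
\[
 \Delta\Gamma(0,4\pi vQ_-)=(4\pi vQ_+-1)\,e^{-4\pi vQ_-}.
\]
It follows that $\sum_m\Delta u_m\,q^m=\varepsilon\theta(\tau,z)$, where
\[
 \theta(\tau,z)=\sum_{f\in C(z)}\big(2\pi vQ_+-\tfrac12\big)\,e(Q_+\tau-Q_-\bar\tau)
 =-i\frac{\partial}{\partial\tau}\Big(v\sum_{f\in C(z)}e(Q_+\tau-Q_-\bar\tau)\Big).
\]
The last bracket is the Siegel theta function of a coset of order dividing $n$ of the even
unimodular lattice $(\Lambda^2,\deg)$ of signature $(2,2)$. It is invariant under
$\Gamma(n^2)$, by \cite[Theorem 4.1]{Bo98} applied to the lattice $n\Lambda^2$ of level $n^2$.
So $\theta$ has weight two for $\Gamma(n^2)$.

Fix $m$ and $v$. For large $y$ all terms of $\Xi_m$ have $Q_-\geq1$, because $a\neq0$. These
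terms and their gradients are then $O(e^{-v(Q_++Q_-)})$. By \eqref{eq:bound}, $u_m$ and
$|\nabla u_m|$ are bounded near the cusps. The function
$g_0=g_{z_\lambda-z_{\lambda'},\sigma}$ is harmonic at the cusps, so Green's formula has no
boundary terms and reads $[u_m]=-\frac1{2\pi}\int_Yg_0\,\Delta u_m\,d\mathrm{vol}$. By
\eqref{eq:bound} we may sum under the integral. Thus
\[
 U(\tau):=\sum_{m\in I}[u_m]\,q^m=-\frac1{2\pi}\int_Yg_0(z)\,\varepsilon\theta(\tau,z)\,d\mathrm{vol}(z)
\]
has weight two for $\Gamma(n^2)$. It is $O(v^{-1}+v^{-2})$ on $\uhp$, so it grows at most
polynomially at every cusp.

\emph{Step 3: the value at a CM point.} We have $C(z_\lambda)=\lambda+R_{\sigma(h)}\fraka$,
with $Q_\pm=Q(f_\pm)$. The singular terms of $\Xi_m$ at $z_\lambda$ come from
$f=x\in\lambda+\fraka$. If $z_0\in\uhp$ represents $z_\lambda$, such a term has
$Q_-=Q(x)|z-z_0|^2/(4y\Im z_0)$. Its contribution to $\Xi_m[z_\lambda]$ is therefore
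\[
 -\tfrac12\log v-\log|x|+\kappa_\sigma,\qquad
 \kappa_\sigma=\tfrac12\Gamma'(1)-\tfrac12\log\big(\pi\|\eta\|_\sigma^2/\N(\fraka)\big),
\]
where $\|\eta\|_\sigma$ is the hyperbolic length of the tangent vector $\eta$. The terms with
$f_-\neq0$ are described by Lemma \ref{lem:special}(i) and (iii). Comparing with
\eqref{eq:nonhol}, we find
\[
 \sum_{m\in I}[\Xi_m]\,q^m
 =\big\langle\kappa_\sigma\phi_0-\tfrac12\pre\Theta_P^-(\tau,h),\Theta^{\lambda,\lambda'}\big\rangle+\Sigma_\sigma .
\]
By \eqref{eq:eps} we have $[g_{\varepsilon T_mz_1,\sigma}]=|G|[\Xi_m]-[u_m]$. So the asserted
identity holds, coefficient by coefficient, with
\[
 F_\sigma=U+\tfrac12|G|\,\big\langle\pre\Theta_P(\tau,h),\Theta^{\lambda,\lambda'}\big\rangle .
\]
This function has weight two for $\Gamma(n^2)$ and at most linear exponential growth at the
cusps. The identity itself shows that its coefficient of $q^m$ is real and independent of $v$.
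Hence $F_\sigma$ is weakly holomorphic with real coefficients.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weight2}}\label{sec:global}
Let $\kappa$ be the Arakelov divisor of $\Hk$ with finite components $\kappa_\frakP$ whose
component at $\sigma(h)$ is the mean of the $\kappa_\sigma$ over the places of $K_0$ above
$\sigma(h)$. It does not depend on $\ell,\lambda,\lambda'$.

Collect the identities of Propositions \ref{prop:finite} and \ref{prop:infinite} over all
$\wp\nmid\ell$. The coefficients of $(\Sigma_\wp)_\wp$ are principal divisors, so they vanish in
$\CH(K)/B_\ell$. Taking the norm to $\Hk$ gives the precise form of \eqref{eq:intro}:
\[
 |G|\,[K:\Hk]\,\langle\widehat\Phi,\Theta^{\lambda,\lambda'}\rangle\equiv
 \N_{K/\Hk}\Big(\sum_{m\in I}\hgt(\varepsilon T_mz_1)\,q^m+(F_\sigma)_\sigma\Big)\pmod{B_\ell}.
\]
By Lemma \ref{lem:hecke} and Proposition \ref{prop:infinite}, the right-hand side lies in
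$M^!_2(n^2,\CH(\Hk)/B_\ell)$. \qed

\section{The holomorphic part of \texorpdfstring{$\pre\Theta_P$}{the preimage}}

\subsection{Division by theta functions}

\begin{theorem}\label{thm:modular}
The series $\widehat\Phi$ has the following properties.
\begin{enumerate}
\item The coefficients of some positive multiple of $\widehat\Phi$ lie in a finitely generated
subgroup of $\CH(\Hk)$.
\item For every homomorphism $\chi\colon\CH(\Hk)\to\Q$ we have $\chi(\widehat\Phi)\in M^!_{1,P^-}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ell$ be an odd inert prime and let $M$ be the matrix of Lemma \ref{lem:theta}(i). By
Theorem \ref{thm:weight2}, the coefficients of a positive multiple of $M\widehat\Phi$ lie in a
finitely generated subgroup of $\CH(\Hk)/B_\ell$. The entries of $M^{-1}$ have integral
coefficients, so the same is true for $\widehat\Phi$. Since $B_\ell$ is finitely generated, (i)
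follows.

For (ii), put $g=\chi(\widehat\Phi)$ and suppose first that $\chi(B_\ell)=0$. By Theorem
\ref{thm:weight2}, the entries of $F=Mg$ are weakly holomorphic forms of weight two for
$\Gamma(\ell^s)$ if $s$ is large. The rows of $M$ have weight one for $\rho_P$ on this group.
Hence $g$ is the $q$-expansion of the meromorphic function $M^{-1}F$, which has weight one for
$\rho_{P^-}$ on $\Gamma(\ell^s)$. The function $\langle g,\Theta^{\lambda,\lambda'}\rangle$ is
holomorphic on $\uhp$ for every $\ell$-admissible pair, so $g$ has no poles in $\uhp$ by Lemma
\ref{lem:theta}(ii).

If $\chi$ also vanishes on $B_{\ell'}$ for a second odd inert prime $\ell'$, then
$g\in M^!_{1,P^-}$, because principal congruence subgroups of coprime levels generate
$\SL_2(\Z)$.

Now let $\chi$ be arbitrary and take $\ell_1,\ell_2,\ell_3$ as in Lemma \ref{lem:primes}. For
$i=1,2$ there is a homomorphism $\chi_i\colon\CH(\Hk)\to\Q$ that agrees with $\chi$ on
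$B_{\ell_i}$ and vanishes on the other two groups $B_{\ell_j}$. Each of $\chi_1$, $\chi_2$ and
$\chi-\chi_1-\chi_2$ vanishes on two of the three groups, so the previous case applies to it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:modular}(i), there is an $r>0$ such that the group generated by the
coefficients of $r\widehat\Phi$ is finitely generated. Replacing $r$ by a multiple, we may assume
that this group is free and maps to zero in the ideal class group of $\Hk$. It then has a basis
represented by Arakelov divisors $a_1,\dots,a_s$ without finite part. Write
\[
 r\widehat\Phi=\sum_{i=1}^s a_i\,g_i .
\]
The coordinate functions extend to homomorphisms $\CH(\Hk)\to\Q$, so $g_i\in M^!_{1,P^-}$ by
Theorem \ref{thm:modular}(ii). The coefficients of $g_i$ are integers. Like those of
$\widehat\Phi$, they vanish for $m<-m_0$.

Replace each $\pre\Theta_P(\tau,h)$ by
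\[
 \pre\Theta_P(\tau,h)-\frac2r\sum_{i=1}^s(a_i)_{\sigma(h)}\,g_i(\tau).
\]
This is again a preimage as in Lemma \ref{lem:start}. For the new preimages, the divisor
$r\widehat\calZ(m,\mu)$ defined by \eqref{eq:Zhat} is principal for every $m\neq0$. So there is an
$\alpha\in\Hk^\times$, depending on $m$ and $\mu$, with
\[
 \ord_\frakP\alpha=r\,w_\kb\,\calZ(m,\fraka,\mu)_\frakP,\qquad
 -\log|\alpha^{\sigma(h)}|=\frac r2\,c_P^+(h,m,\mu)
\]
for all $\frakP$ and $h$. Put $\alpha(h,m,\mu)=\alpha^{\sigma(h)}$.

The cycle $\calZ(m,\fraka,\mu)$ is effective for $m>0$ and zero for $m<0$. This proves (ii) and
(iv). For $m>0$, Lemma \ref{lem:special}(ii) gives
\[
 \ord_\frakP\alpha^{\sigma(h)}=r\,w_\kb\,\calZ(m,\fraka,\mu)_{\frakP\circ\sigma(h)}
 =r\,w_\kb\,\calZ(m,h.\fraka,h.\mu)_\frakP,
\]
which is (iii). For $m<0$ the norm $\prod_h\alpha^{\sigma(h)}$ is a unit of $\kb$ and has absolute
value one. So $\sum_hc_P^+(h,m,\mu)=0$, and together with the Siegel--Weil formula this proves (i).

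Finally, for $\beta\in\kb^\times$, right multiplication by $\beta$ identifies the theta functions
and cycles attached to $\fraka$ with those attached to $\fraka\beta$. So only $h_\kb$ ideals
$\fraka$ have to be considered. We pass to a common multiple of their integers $r$ and to the
corresponding powers of the numbers $\alpha$. Then $r$ depends only on $D$. \qed

\subsection{Consequences}
As in \cite{Eh17}, one recovers the modularity of the degree series of \cite{KRY} without computing
its coefficients. Put
$\widehat\deg\,\calZ=\sum_\frakP\calZ_\frakP\log\N_{\Hk/\Q}(\frakP)$.

\begin{corollary}
Up to its constant term, the holomorphic part of $-\frac{h_\kb}{w_\kb}\pre E_P$ is
\[
 \sum_{\mu\in P'/P}\ \sum_{m>0}\widehat\deg\,\calZ(m,\fraka,\mu)\,q^m\phi_\mu .
\]
\end{corollary}

\begin{proof}
For $m>0$ we have
$\sum_hc_P^+(h,m,\mu)=-\frac1r\log\N_{\Hk/\Q}(\alpha(1,m,\mu))
=-w_\kb\,\widehat\deg\,\calZ(m,\fraka,\mu)$, and the principal part vanishes.
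\end{proof}

For prime discriminants, Theorem \ref{thm:main} yields the valuations conjectured in \cite{DL} by
the argument of \cite[Section 5]{Eh17}. Like the proof given there, ours does not establish the
further prediction of Duke and Li that $r$ can be chosen to divide $24h_\kb h_\Hk$, where $h_\Hk$
is the class number of $\Hk$.

\end{document}
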